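\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,linesnumbered,algo2e,vlined]{algorithm2e}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\mtt}[1]{\mathtt{#1}}
\SetArgSty{textup}

\title{Parameterized BWTs:\\ fast inversion and linear-time recovery of suffix arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings over $\Sigma\cup\Pi$ \emph{p-match} if a one-to-one renaming of the
characters of $\Pi$ turns one into the other. Compact indexes for p-matching are
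built on the \emph{parameterized Burrows--Wheeler transform} (\emph{pBWT}).
The pBWT determines a text of length $n$ up to renaming, but the known inversion
algorithm takes $O(n^2)$ time. We show that the LF mapping, the parameterized
suffix array, and the shape of the parameterized suffix tree can be computed from
the pBWT alone in deterministic $O(n)$ time, for any alphabet size.
The text is then obtained in $O(n+n\log(\pi+1)/\log w)$ time, where $\pi$ is the
number of distinct parameter characters and $w$ is the word size.
We also show that inverting the pBWT is equivalent, up to a linear additive term,
to decoding a move-to-front code. Our algorithm regrows the suffix tree along its
parameterized Weiner links, which are the edges of the parameterized DAWG.
\end{abstract}

\section{Introduction}

In \emph{parameterized matching} (\emph{p-matching}), introduced by
Baker~\cite{Baker}, each character is either \emph{static} or a \emph{parameter}.
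Two strings p-match when they are equal after a one-to-one renaming of the
parameters. The model was designed for finding duplicated program code in which
identifiers have been changed.

The \emph{parameterized Burrows--Wheeler transform} (\emph{pBWT}) of Ganguly et
al.~\cite{GST} is the basis of compact indexes for p-matching. Kim and
Cho~\cite{KimCho} simplified the index, and online constructions were given by
Hashimoto et al.~\cite{Hashimoto} and Iseri et al.~\cite{Iseri}. These indexes
store auxiliary data next to the pBWT in order to evaluate the \emph{LF mapping},
which leads from each suffix to the suffix that is one character longer.
It is therefore not obvious that the pBWT alone determines the text.
Kawanami et al.~\cite{Kawanami} proved that it does, up to renaming, and gave an
inversion algorithm that takes $O(n^2)$ time and $O(n)$ space for a text of length
$n$. To our knowledge no subquadratic algorithm has been given, although the
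ordinary BWT~\cite{BW} is inverted in linear time.

This paper gives a near-linear inversion algorithm. For an ordinary string,
two facts make the BWT easy to work with:
\begin{enumerate}
\item[(1)] The LF mapping is obtained by sorting the BWT stably.
\item[(2)] All branching nodes of the suffix tree can be generated from the root
by following Weiner links, and these links can be read off the
BWT~\cite{Beller,Belazzougui}.
\end{enumerate}
Both fail for p-matching. The order of two extended suffixes depends on how many
distinct parameters their common prefix contains~\cite{GST}, so the LF mapping
depends on the tree. The Weiner links in turn depend on the LF mapping, and some
nodes are not the one-letter extension of any node.

We break this circle with the main idea of the \emph{parameterized directed
acyclic word graph} (\emph{PDAWG}) of Nakashima et al.~\cite{PDAWG}. They showed
that the parameterized Weiner links form a graph of linear size, the PDAWG of the
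reversed text. In that graph, all extensions that a node is too short to tell
apart are bundled into one $\infty$-edge. The nodes that edges miss are the places
where such a bundle comes apart, and they are located through the smallest label
in the bundle. We turn this description into a schedule. The tree is generated
in order of the number $t$ of distinct parameters in a node, and phase $t$ takes
the label $t+1$ out of all bundles. The Weiner links needed in a phase then use
only values of the LF mapping that are already known.

Firstly, we compute the LF mapping, the parameterized suffix array, and the shape
of the parameterized suffix tree from the pBWT in $O(n)$ time
(Theorem~\ref{thm:main}). The algorithm is deterministic. It works both for the
letter order of Ganguly et al.\ and for that of Kim and Cho.

Secondly, we recover the text in $O(n+n\log(\pi+1)/\log w)$ time, where $\pi$ is
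the number of distinct parameters and $w\ge\log_2 n$ is the word size
(Theorem~\ref{thm:text}). This is $O(n)$ for $\pi\le w^{O(1)}$ and
$O(n\log n/\log\log n)$ in all cases.

Thirdly, we identify the source of the non-linear term. Inverting the pBWT and
decoding a move-to-front code~\cite{MTF} reduce to each other in linear time
(Theorem~\ref{thm:equiv}). So a faster inversion algorithm exists if and only if
a faster decoder does.

Two further earlier ideas are used. Generating nodes by Weiner links from a BWT
is due to Beller et al.~\cite{Beller} and Belazzougui~\cite{Belazzougui}. Cutting
encoded suffixes at the first occurrences of parameters was used by Fujisato et
al.~\cite{Fujisato} to sort the suffixes of a known text in $O(n\pi)$ time.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:weiner} expresses
the Weiner links in terms of the pBWT. The linear-time algorithm is in
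Section~\ref{sec:algorithm}. Section~\ref{sec:text} treats the recovery of the
text, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We write $x[i:j]$ for the factor of a string $x$ from position $i$ to position
$j$, and omit $i$ or $j$ for a prefix or a suffix. The longest common prefix of
$x$ and $y$, as a string, is $\lcp(x,y)$. An interval of integers is written
$[i,j]$.

Let $\Sigma$ and $\Pi$ be the disjoint alphabets of static and parameter
characters. A \emph{p-string} is a string over $\Sigma\cup\Pi$. Its
\emph{prev-encoding} $\enc{S}$ keeps the static characters and replaces each
parameter by the distance to its previous occurrence in $S$, or by $\infty$ if
there is none. Two p-strings p-match if and only if their prev-encodings are
equal~\cite{Baker}. The letters of an encoding are of three \emph{kinds}: static,
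number, and $\infty$. A number $h$ at position $i$ \emph{points to} position
$i-h$. The \emph{level} $e(x)$ of an encoding $x$ is the number of its letters
$\infty$, that is, the number of distinct parameters in the encoded string.

We fix any total order on the letters in which the numbers are consecutive and
increasing, and $\infty$ comes directly before or directly after all of them.
The first case is that of~\cite{GST}, where $\infty$ is written $0$. The second
is that of~\cite{KimCho}.

We use the word RAM with $w\ge\log_2 n$. Static characters are integers of size
$n^{O(1)}$, tagged so that they can be told from numbers. Space is counted in
words.

\subsection{Parameterized suffix trees and BWTs}

Let $T$ be a p-string of length $n\ge2$ with $\pi$ distinct parameters. It ends
with a static character $\$$ that occurs nowhere else. Let $x_1<\dots<x_n$ be the
prev-encodings of its nonempty suffixes in lexicographic order. None is a prefix
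of another. We call $k$, and also $x_k$, a \emph{row}. The \emph{parameterized
suffix array} is defined by $x_k=\enc{T[\SA[k]:{}]}$. The permutation $\LF$ is
defined by $\SA[\LF(k)]=\SA[k]-1$, where position $0$ is read as $n$.

The rows with prefix $u$ form an interval $I(u)$. We call $u$ a \emph{node} if at
least two different letters follow $u$ in these rows. The \emph{children} of $u$
are the nonempty intervals $I(ua)$, and the kind of such a child is the kind of
the letter $a$. The \emph{ancestors} of $u$ are the nodes that are proper
prefixes of $u$. The nodes, with the rows as leaves, form the \emph{parameterized
suffix tree}, whose root is the empty string $\varepsilon$. For $b\in[2,n]$, the
\emph{cut} $b$ lies between rows $b-1$ and $b$ and belongs to the node
$\lcp(x_{b-1},x_b)$. Thus the cuts of a node are the borders between its
consecutive children.

\begin{defn}[Code and pBWT]
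The \emph{code} $\kappa$ of a p-string $T$ is defined as follows.
\begin{itemize}
\item If $T[i]$ is static, then $\kappa[i]=T[i]$.
\item If $T[i]$ is a parameter whose next occurrence is at $j$, then $\kappa[i]$
is the number of distinct parameters in $T[i+1:j]$.
\item If $T[i]$ is the last occurrence of a parameter, then $\kappa[i]$ is an
integer with $d<\kappa[i]\le\pi$, where $d$ is the number of distinct parameters
in $T[i+1:{}]$.
\end{itemize}
The \emph{pBWT} of $T$ is the sequence $L[k]=\kappa[\SA[k]-1]$, where
$\kappa[0]=\$$. We call $L[k]$ the \emph{label} of row $k$.
\end{defn}

The third item leaves a choice. Reading $T$ cyclically, as in~\cite{GST}, gives an
admissible value, and so does $d+1$. Our results hold for every choice. If
$\pi>0$, the largest numeric label is $\pi$, since the leftmost of the last
occurrences has $d=\pi-1$. Sorting encoded rotations instead of suffixes gives the
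same order, because $\$$ is unique.

\begin{example}\label{ex:main}
Let $T=\mtt{xaxay}\$$ with $\Pi=\{\mtt{x},\mtt{y}\}$ and
$\$<\mtt{a}<1<2<\dots<\infty$. The cyclic code is $1\,\mtt{a}\,2\,\mtt{a}\,2\,\$$.
\[
\begin{array}{c|c|l|c|c}
k&\SA[k]&x_k&L[k]&\LF(k)\\\hline
1&6&\$&2&4\\
2&4&\mtt{a}\infty\$&2&6\\
3&2&\mtt{a}\infty\mtt{a}\infty\$&1&5\\
4&5&\infty\$&\mtt{a}&2\\
5&1&\infty\mtt{a}2\mtt{a}\infty\$&\$&1\\
6&3&\infty\mtt{a}\infty\$&\mtt{a}&3
\end{array}
\]
The nodes are $\varepsilon$, $\mtt{a}\infty$, $\infty$, and $\infty\mtt{a}$. The
mapping $\LF$ orders the rows with numeric labels neither by position nor by label.
\end{example}

\section{Parameterized Weiner links on the pBWT}\label{sec:weiner}

We first restate the Weiner links of~\cite{PDAWG} with the labels of the pBWT.
Let $x$ be a prev-encoding and $c$ a label. Define
\[
\alpha(c,x)=\begin{cases}
c\,x&\text{if $c$ is static,}\\
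\infty\,x[{}:h-1]\,h\,x[h+1:{}]&\text{if $c\le e(x)$ and the $c$-th $\infty$ of $x$ is at position $h$,}\\
\infty\,x&\text{if $c>e(x)$.}
\end{cases}
\]
In the first two cases we say that $c$ is \emph{resolved} at $x$. In~\cite{PDAWG}
a link of the second type is labeled with $h$. All unresolved labels give the same
string, and together they make up the $\infty$-link. The definitions give
\begin{equation}\label{eq:alpha}
x_{\LF(k)}=\alpha(L[k],x_k)\quad\text{if }L[k]\ne\$,
\qquad\text{and}\qquad
\alpha(c,x)[{}:\ell+1]=\alpha(c,x[{}:\ell]).
\end{equation}

The string $v=\alpha(c,u)$ determines $u$: delete the first letter and replace the
number that points to it, if there is one, by $\infty$. It also determines whether
$c$ is resolved at $u$, and in that case it determines $c$. We call $v$
\emph{closed} if $c$ is resolved at $u$, and \emph{open} otherwise. We have
$e(v)=e(u)$ if $v$ is closed, and $e(v)=e(u)+1$ if $v$ is open. By~\eqref{eq:alpha},
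every node other than the root is either closed or open, and every nonempty prefix
of an open string is open.

The next lemma describes how $\LF$ acts on an interval.

\begin{lemma}\label{lem:weiner}
Let $u$ be a prefix of a row that does not contain $\$$, and let $t=e(u)$. For
$k\in I(u)$, let $a_k$ be the letter that follows $u$ in $x_k$.
\begin{enumerate}
\item[(1)] Let $c\ne\$$ be resolved at $u$. Then $\LF$ maps the rows of $I(u)$
with label $c$ onto $I(\alpha(c,u))$ and keeps their order. The letter that
follows $\alpha(c,u)$ in $x_{\LF(k)}$ is $a_k$.
\item[(2)] $\LF$ maps the rows of $I(u)$ with a numeric label greater than $t$
onto $I(\infty u)$. The letter that follows $\infty u$ in $x_{\LF(k)}$ is $a_k$,
unless $a_k=\infty$ and $L[k]=t+1$. In that case it is $|u|+1$, which exceeds
every number that follows $u$ in a row.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L[k]\ne\$$ and $|x_k|\ge|u|$; no other row is mapped into the two intervals.
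By~\eqref{eq:alpha}, the prefix of $x_{\LF(k)}$ of length $|u|+1$ is
$\alpha(L[k],x_k[{}:|u|])$. This string determines $x_k[{}:|u|]$. It also
determines $L[k]$ if that label is resolved there, and otherwise it shows only
that the label is unresolved. This proves the two statements about images.

In~(1), all the rows get the same new first letter and the same change, if any,
inside their common prefix $u$. Nothing after $u$ changes. In~(2), the letter
$a_k$ changes exactly when it is the $L[k]$-th $\infty$ of $x_k$. A number at
position $|u|+1$ of a prev-encoding is at most $|u|$.
\end{proof}

An \emph{arc} with label $c$ is a pair $(i,j)$ of rows, $i<j$, that are
consecutive occurrences of $c$ in $L$. It \emph{spans} the cuts $b$ with
$i<b\le j$. The closed nodes are described by arcs.

\begin{lemma}[Closed nodes]\label{lem:closed}
Let $u$ be as in Lemma~\ref{lem:weiner} and let $c\neq\$$ be resolved at $u$. Then
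$\alpha(c,u)$ is a node if and only if $u=\lcp(x_i,x_j)$ for some arc $(i,j)$ with
label $c$. In that case $u$ is a node, and the cuts of $\alpha(c,u)$ are the
values $\LF(j)$ for these arcs. The two children separated by the cut $\LF(j)$
have the kinds of the children of $u$ that contain $i$ and $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weiner}(1), the pairs of adjacent rows in $I(\alpha(c,u))$ are
the images of the arcs with label $c$ inside $I(u)$. Such a pair lies in two
different children exactly when $a_i\ne a_j$, and the following letters are then
$a_i$ and $a_j$.
\end{proof}

Open nodes behave differently, for two reasons.

\begin{example}
In Example~\ref{ex:main}, the open string $\infty\mtt{a}$ is a node although
$\mtt{a}$ is not. It arises only because the labels $1$ and $2$ part ways at the
first $\infty$ of rows $2$ and $3$.

Moreover, unresolved labels cannot be listed node by node. Let $T$ consist of $m$
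distinct parameters followed by $\$$, and use the value $d+1$ in the code. For
$0\le j<m$, the interval of the node $\infty^j$ contains the labels
$j+1,\dots,m$. This gives $\Theta(m^2)$ pairs of a node and a label, but only one
bundle per node.
\end{example}

\section{Algorithm for recovering the LF mapping}\label{sec:algorithm}

The algorithm runs in phases $t=0,1,\dots,\pi$, and phase $t$ handles the nodes of
level $t$. It never learns the string of a node, or even its length. A node is
represented by the list of its cuts, each with the kinds of the two children that
it separates. The cuts of the nodes processed so far divide $[1,n]$ into the
\emph{current intervals}.

The intervals into which the cuts of all nodes of level less than $t$ divide
$[1,n]$ are called the \emph{$t$-classes}. For an interval $K$, let $A_t(K)$ be
the set of its rows with label $t$, and let $B_t(K)$ be the set of its rows with a
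numeric label greater than $t$.

\begin{lemma}\label{lem:class}
Let $K$ be a $t$-class. If $|K|\ge2$, then $K=I(u)$, where $u$ is the shortest
common prefix of level $t$ of the rows of $K$. In all cases $\LF(B_t(K))$ is an
interval, and for $t\ge1$ the map $\LF$ sends $A_t(K)$ onto an interval and keeps
its order.
\end{lemma}
\begin{proof}
Let $|K|\ge2$. Adjacent rows of $K$ have a common prefix of level at least $t$, so
$u$ exists and $K\subseteq I(u)$. Every cut inside $I(u)$ belongs to a node of
level at least $t$, so $K=I(u)$. Now apply Lemma~\ref{lem:weiner}. The case
$|K|=1$ is trivial.
\end{proof}

The following invariant holds at the beginning of phase $t$.
\begin{enumerate}
\item[(I1)] The processed nodes are those of level less than $t$, so the current
intervals are the $t$-classes. The deleted arcs are those that span a cut of a
processed node.
\item[(I2)] $\LF(k)$ is known whenever $L[k]$ is static or at most $t$.
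\item[(I3)] Every $t$-class $K$ with $B_t(K)\ne\emptyset$ stores
$\start(K)=\min\LF(B_t(K))$.
\item[(I4)] A first-in first-out queue $Q$ holds the open nodes of level $t$,
ancestors before descendants. For $t=0$ it holds the root.
\end{enumerate}

To establish it for $t=0$, we sort the labels. The root has one child for each
static label, whose size is the frequency of that label. If there are numeric
labels, it also has a child of kind $\infty$, whose size is their total frequency.
This gives the root and $\start([1,n])$. Lemma~\ref{lem:weiner}(1) with
$u=\varepsilon$ gives $\LF$ for the static labels other than $\$$, and the row with
label $\$$ is mapped to the row $\$$.

Algorithm~\ref{alg:main} shows the whole procedure. Its two halves are treated in
the next two subsections.

\begin{algorithm2e}[t]
\caption{Recovering $\LF$ from $L$\label{alg:main}}
Establish (I1)--(I4) for $t=0$\;
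\For{$t\leftarrow0$ \KwTo $\pi$}{
  \While{$Q$ is not empty\label{ln:while}}{
    Remove the first node $u$ from $Q$\;
    Split the current intervals at the cuts of $u$ and record the kinds of the children\;
    Report and delete all arcs that span a cut of $u$\;
    \For{each label $c$ of a reported arc that is static or at most $t$}{
      Append to $Q$ the node that has the cut $\LF(j)$ for each reported arc $(i,j)$
      with label $c$, with the kinds of the current intervals containing $i$ and $j$\;
    }
  }
  \For{each $t$-class $K$ that was split in this phase or contains the label $t+1$\label{ln:open}}{
    \lIf{$B_t(K)\ne\emptyset$}{call $\Open(K,\start(K))$}
  }
}
\end{algorithm2e}

\subsection{Generating the closed nodes}

An arc gives the right information only if it is reported at the common prefix of
its two rows. So the nodes must be processed from the top down. The queue achieves
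this although no string lengths are known.

\begin{lemma}\label{lem:closure}
Assume (I1)--(I4). The loop of Line~\ref{ln:while} processes exactly the nodes of
level $t$, each once and after all its ancestors. When $u$ is taken from the
queue, $I(u)$ is a current interval.
\end{lemma}
\begin{proof}
We show by induction on the steps that every entry of $Q$ is a node of level $t$,
appended once, whose ancestors are all processed or stand earlier in $Q$. This
holds at the beginning by (I1) and (I4), since the ancestors of an open node are
open or the root.

Let $u$ be taken from $Q$. Its ancestors have been processed, and none of its
descendants has. The borders of $I(u)$ are cuts of ancestors or ends of $[1,n]$,
and the cuts inside $I(u)$ belong to $u$ or to descendants. So $I(u)$ is a current
interval.

An arc $(i,j)$ spans at least one cut of $z=\lcp(x_i,x_j)$, and it spans only cuts
of $z$ and of descendants of $z$. If it spans a cut of $u$ and $z\ne u$, then $z$
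is an ancestor of $u$, and the arc is already deleted. If $z=u$, the arc is not
yet deleted. Hence the reported arcs are exactly those with $\lcp(x_i,x_j)=u$.
By Lemma~\ref{lem:closed} and (I2), the entries appended to $Q$ are exactly the
closed nodes of the form $\alpha(c,u)$. They have level $t$. Each of them
determines $u$ and $c$, so it is appended only once.

Let $v=\alpha(c,u)$ be such a node and let $v'$ be an ancestor of $v$. If
$e(v')<t$, then $v'$ has been processed. If $e(v')=t$ and $v'$ is open or the root,
then it was in $Q$ at the beginning. Otherwise, by~\eqref{eq:alpha} and
Lemma~\ref{lem:closed}, $v'=\alpha(c,u')$ for an ancestor $u'$ of $u$ of level $t$.
So $v'$ was appended when $u'$ was processed. This completes the induction.

Finally, every closed node of level $t$ has the form $\alpha(c,u)$ for a shorter
node $u$ of level $t$. By induction on length, all nodes of level $t$ are reached.
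\end{proof}

\subsection{Generating the open nodes}

After the loop of Line~\ref{ln:while}, the current intervals are the
$(t+1)$-classes. The splits made inside one $t$-class form a tree, which we call
its \emph{skeleton}. The root of the skeleton is the $t$-class. Its inner vertices
are the intervals $I(u)$ of the nodes $u$ of level $t$ in the class, and its leaves
are $(t+1)$-classes. A child of kind $\infty$ is always a leaf, since all nodes
inside it have level greater than $t$.

For each vertex $K$, we divide $B_t(K)$ into an ordered list of \emph{parts}, each
with a kind.
\begin{itemize}
\item A leaf $K$ has two parts: $A_{t+1}(K)$ of kind number and $B_{t+1}(K)$ of
kind $\infty$. They are ordered as the numbers and $\infty$ are.
\item For an inner vertex $K$, each child $K'$ of kind static or number gives the
part $B_t(K')$ of the same kind. A child $K'$ of kind $\infty$ gives the part
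$B_{t+1}(K')$ of kind $\infty$. These parts are listed in the order of the
children. A child $K'$ of kind $\infty$ also gives the part $A_{t+1}(K')$ of kind
number, which is inserted at the place of a number larger than all others.
\end{itemize}
The kinds determine this place. If $\infty$ follows the numbers, it is directly
before $B_{t+1}(K')$. If $\infty$ precedes them, it is directly after the last
other part of kind number, or directly after $B_{t+1}(K')$ if there is none.
This rule and the order of the two parts of a leaf are the only differences
between the two letter orders.

The procedure $\Open(K,s)$ drops the empty parts of $K$ and assigns consecutive
intervals to the others, starting at row $s$. Each interval has the size of its
part. If there are at least two intervals, it appends to $Q$ the node that has
them as children, with the kinds of the parts. It then treats each nonempty part,
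whose interval starts at $s'$, as follows.
\begin{itemize}
\item For a part $B_t(K')$, it calls $\Open(K',s')$.
\item For a part $A_{t+1}(K')$, it gives the rows of the part, from first to last,
the $\LF$ values $s',s'+1,\dots$
\item For a part $B_{t+1}(K')$, it sets $\start(K')\leftarrow s'$.
\end{itemize}
In the last two items $K'=K$ if $K$ is a leaf. Note that $\Open$ is never called on
a child of kind $\infty$ of a skeleton.

\begin{lemma}\label{lem:open}
Assume that (I1)--(I4) hold at the beginning of phase $t$. Then they hold for $t+1$
at its end.
\end{lemma}
\begin{proof}
(I1) follows from Lemma~\ref{lem:closure}. We claim that every call $\Open(K,s)$
has $s=\min\LF(B_t(K))$ and assigns to each nonempty part its image under $\LF$.
The outermost calls have the right $s$ by (I3). It suffices to prove the second
half of the claim from the first, since it gives the right $s$ for the recursive
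calls. There are three cases.

If $K$ is a single row, there is one nonempty part and nothing to prove.

Let $K=I(u)$ be an inner vertex, where $u$ is a node of level $t$. By
Lemma~\ref{lem:weiner}(2), the nonempty parts are the preimages of the nonempty
intervals $I(\infty ua)$, in the order of the letters $a$ and with their kinds.

Let $K$ be a leaf with $|K|\ge2$. By Lemma~\ref{lem:class}, $K=I(u\infty)$ for a
string $u$ of level $t$. If $u$ were a node, then $K$ would be its child of kind
$\infty$ in the skeleton, and $\Open$ would not be called on $K$. So $u$ is not a
node and $I(u)=K$. Lemma~\ref{lem:weiner}(2) gives the same conclusion as before.

This proves the claim. With Lemma~\ref{lem:class}, it gives (I2) and (I3) inside
the classes selected in Line~\ref{ln:open}. Any other $t$-class $K$ is also a
$(t+1)$-class and has $B_{t+1}(K)=B_t(K)$, so $\start(K)$ remains correct.

It remains to prove (I4). In the last two cases, a node is appended exactly when
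$\infty u$ is a node, and it is then $\infty u$. This node is open and has level
$t+1$. Different vertices give different strings $u$.

Conversely, let $\infty u$ be an open node of level $t+1$. Then $e(u)=t$, and
$|B_t(I(u))|\ge2$ by Lemma~\ref{lem:weiner}(2). If $u$ is a node, then $I(u)$ is an
inner vertex, and the recursion reaches it. Suppose that $u$ is not a node. A single
letter follows $u$, but two letters follow $\infty u$. By Lemma~\ref{lem:weiner}(2),
the single letter is $\infty$, and $I(u)$ contains the label $t+1$. So
$I(u)=I(u\infty)$ is a leaf in the skeleton of a selected class. It is not the child
of kind $\infty$ of a node $u'$ of level $t$, because $u'\infty$ and $u\infty$
would both be the prefix of its rows that ends at the $(t+1)$-th $\infty$, giving
$u'=u$. So the recursion reaches it as well.

Finally, let $\infty u'$ be an ancestor of $\infty u$, both of level $t+1$. The
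letter after $u'$ in $u$ is not $\infty$, so $u'$ is a node by the previous
paragraph. The vertex of $u$ lies below $I(u')$ in the skeleton. Since $\Open$
appends its node before it recurses, $\infty u'$ stands before $\infty u$ in $Q$.
\end{proof}

\begin{example}
We continue Example~\ref{ex:main}, where $L=2\,2\,1\,\mtt{a}\,\$\,\mtt{a}$. The root
has the children $[1,1]$, $[2,3]$, and $[4,6]$. Processing it deletes the arc
$(1,2)$, whose label $2$ is unresolved. The call $\Open([1,6],4)$ finds the nonempty
parts $\{1\}$ and $\{2,3\}$ and appends the node with cut $5$, which is $\infty$.
The recursive call $\Open([2,3],5)$ finds the parts $\{3\}$ and $\{2\}$. It sets
$\LF(3)=5$ and appends the node with cut $6$, which is $\infty\mtt{a}$.

In phase $1$, the cut $5$ deletes the arc $(4,6)$. This gives the closed node with
cut $\LF(6)=3$, which is $\mtt{a}\infty$. The calls of $\Open$ in this phase set
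$\LF(1)=4$ and $\LF(2)=6$.
\end{example}

\subsection{Time complexity analysis}

We need two data structures. Both divide the rows into \emph{groups} of
$g=\lceil(\log_2n)/2\rceil$ consecutive rows. Tables built in $O(n)$ time give the
number of set bits, and the first and last set bit, of a $g$-bit mask in constant
time.

The first structure is the usual interval splitting structure
(see~\cite{GabowTarjan}) with counters added.

\begin{lemma}\label{lem:intervals}
Let some of the rows be marked. We can maintain a partition of $[1,n]$ into
intervals, initially one, so that each interval knows its ends and its number of
marked rows. Finding the interval of a row and unmarking a row take $O(1)$ time.
Initialization and all splits together take $O(n)$ time.
\end{lemma}
\begin{proof}
Each interval has a record, and an array maps the left end of each interval to its
record. Each group stores a mask of its marked rows, a mask of the left ends in it,
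and a pointer to the record of the interval that contains its first row. To find
the interval of $k$, we take the last left end at or before $k$ in its group. If
there is none, we use the pointer. Unmarking changes one bit and one counter.

In a split, the longer piece keeps the record. For the shorter piece, of length
$\lambda$, we create a record, redirect the pointers of the groups that start in it,
and count its marks group by group. The other count follows by subtraction. This
takes $O(1+\lambda/g)$ time. A row lies in the shorter piece at most $\log_2n$
times, so the total is $O(n+(n\log n)/g)=O(n)$.
\end{proof}

\begin{lemma}\label{lem:arcs}
For any online sequence of distinct cuts, we can report and delete, at each cut, the
remaining arcs that span it. The total time is $O(n)$.
\end{lemma}
\begin{proof}
Each row is the left end of at most one arc and the right end of at most one arc.
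Let $b$ be a cut and let $G$ be the group of row $b$.

Consider first the arcs with an end in $G$. For each $b$ we precompute two masks,
showing the rows of $G$ that are left ends and right ends of arcs spanning $b$.
The masks for $b+1$ differ from those for $b$ only by the arcs that start or end at
row $b$, so each group is prepared in $O(g)$ time. Each group also keeps two masks
for the ends of undeleted arcs. Intersecting the masks reports the required arcs in
constant time each.

Any other arc spanning $b$ starts before $G$ and ends after $G$. It spans every cut
in $G$, so it is deleted no later than at the first cut requested in $G$. For that
first cut only, we also query an interval tree~\cite{Edelsbrunner}. Take a complete
binary tree whose leaves are the rows, and store each arc at the lowest common
ancestor of its ends. Each tree vertex keeps its arcs in two doubly linked lists,
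one by increasing left end and one by decreasing right end. The lowest common
ancestor is given by the highest bit in which $i-1$ and $j-1$ differ, so two scans
of the rows build all lists in $O(n)$ time.

An arc spanning $b$ is stored above the leaf $b$. At each vertex on that path, the
arcs spanning $b$ form a prefix of the first list if the path turns left, and of the
second list if it turns right. So a query takes $O(\log n)$ time plus constant time
per reported arc. There are $O(n/g)$ such queries. A deletion updates the masks and
the lists in constant time.
\end{proof}

\begin{theorem}\label{thm:main}
Given the pBWT $L$ of a p-string $T$ of length $n$, we can compute $\LF$, $\SA$, the
code $\kappa$, and the intervals and children of all nodes of the parameterized
suffix tree in deterministic $O(n)$ time and space.
\end{theorem}
\begin{proof}
No label and no level exceeds $\pi$. By Lemmas~\ref{lem:closure}
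and~\ref{lem:open}, Algorithm~\ref{alg:main} therefore finds all values of $\LF$ and
processes all nodes. Starting at the row $\$$ and following $\LF$, we meet the text
positions $n,n-1,\dots,1$. This gives $\SA$ and $\kappa$.

Radix sort yields the initial state, the arcs, the list of rows of each label in
increasing order, and names in $[1,n]$ for the labels. We keep the current intervals
in the structure of Lemma~\ref{lem:intervals}. During phase $t$, the marked rows are
those with a numeric label greater than $t$. The rows with label $t+1$ are unmarked
at the end of the phase.

Each cut is inserted once and each arc is reported once. The arcs reported at one
node are grouped by label with a table indexed by the names, whose used entries are
cleared afterwards. By Lemmas~\ref{lem:intervals} and~\ref{lem:arcs}, the loops of
Line~\ref{ln:while} take $O(n)$ time in total.

When we split $I(u)$, we create skeleton vertices for its children, in order, and
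copy their counters $|B_t(\cdot)|$. If $I(u)$ was already a current interval at the
beginning of the phase, we record it as the root of a skeleton, with its counter
and its value $\start$. After the loop, we scan the rows with label $t+1$ in
increasing order and append each to a list attached to its current interval. This
gives the sets $A_{t+1}(K)$ of the leaves, and
$|B_{t+1}(K)|=|B_t(K)|-|A_{t+1}(K)|$. It also finds the unsplit classes that
Line~\ref{ln:open} selects. No other class is touched.

So the calls of $\Open$ in phase $t$ take time linear in the number of children of
nodes of level $t$ plus the number of rows with label $t+1$. Both numbers sum to
$O(n)$ over all phases, and there are at most $n$ phases.
\end{proof}

\section{Recovering the text}\label{sec:text}

The numbers in $\kappa$, read from right to left, are a move-to-front
code~\cite{MTF}. Each is the rank of a parameter in the list of parameters ordered
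by most recent use, and a rank beyond the end of the list announces a new parameter.
\emph{Decoding} is the problem of computing a p-string, up to renaming, from its
code.

We use the following result of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. A set of at
most $s$ integers of $w$ bits can be maintained deterministically in linear space,
so that insertion, deletion, and selection by rank take $O(1+\log s/\log w)$ time.

\begin{theorem}\label{thm:text}
Given the pBWT of $T$, we can compute a p-string that p-matches $T$ in deterministic
$O(n+n\log(\pi+1)/\log w)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
We compute $\kappa$ by Theorem~\ref{thm:main} and decode it for $i=n,\dots,1$. Let
$S$ hold the position of the leftmost occurrence of each parameter in
$T[i+1:{}]$, so $|S|\le\pi$. If $\kappa[i]$ is static, it is $T[i]$. If
$\kappa[i]\le|S|$, the element $j$ of rank $\kappa[i]$ in $S$ is the next occurrence
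of $T[i]$. We copy the parameter from position $j$ and replace $j$ by $i$ in $S$. If
$\kappa[i]>|S|$, we choose a new parameter and insert $i$. Each position needs a
constant number of operations on $S$.
\end{proof}

\begin{corollary}
The parameterized suffix tree of $T$ with all string lengths, and the PDAWG of the
reversal of $T$, can be computed from the pBWT within the bounds of
Theorem~\ref{thm:text}.
\end{corollary}
\begin{proof}
We compute the lengths of the nodes in the order in which they were appended to $Q$.
A node $\alpha(c,u)$ or $\infty u$ generated from a node $u$ has length $|u|+1$.
Every other node except the root is a string $\infty u$ generated from a leaf
$K=I(u\infty)$ that contains a row $k$ with label $e(u)+1$. Its length $|u|+1$ is the
distance from position $\SA[k]-1$ to the next occurrence of the same parameter, which
was found in decoding. Nakashima et al.~\cite[Section~6.2]{PDAWG} show that the PDAWG
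of a string can be built in linear time from the parameterized suffix tree of its
reversal.
\end{proof}

The decoding step cannot be avoided. In the next theorem, both problems use the same
rule for the code of a last occurrence.

\begin{theorem}\label{thm:equiv}
Inverting a pBWT of length $n$ reduces in $O(n)$ time to decoding one code of length
$n$. Conversely, decoding the code of a string in $\Pi^m$ reduces in $O(m)$ time to
inverting one pBWT of length $2m+1$. Both reductions keep the number of distinct
parameters.
\end{theorem}
\begin{proof}
The first reduction is Theorem~\ref{thm:main}. For the second, let $c_1\cdots c_m$
be the code of an unknown string $P\in\Pi^m$. Take distinct static characters
$a_1,\dots,a_m$ and $a_{m+1}=\$$, and let
\[
T=a_1\,P[1]\,a_2\,P[2]\cdots a_m\,P[m]\,a_{m+1}.
\]
Static characters do not affect the numbers in a code, so $T$ has the code
$a_1c_1\cdots a_mc_ma_{m+1}$. The row that starts at $a_i$ is identified by its first
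letter. Its label is $c_{i-1}$, or $\$$ if $i=1$. The row that starts at $P[i]$ begins
with $\infty a_{i+1}$ and has label $a_i$. Hence the order of the rows does not depend
on $P$, and we can write down the pBWT of $T$ in $O(m)$ time. Inverting it gives $P$ up
to renaming.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We showed that the pBWT yields its LF mapping and the parameterized suffix array in
linear time. The algorithm follows the parameterized Weiner links in order of level
and keeps all unresolved labels in one bundle. The time for inversion drops from
$O(n^2)$ to $O(n+n\log(\pi+1)/\log w)$.

We have not obtained linear time for the text itself when $\pi$ is superpolynomial in
$w$. By Theorem~\ref{thm:equiv}, this is exactly the question whether move-to-front
codes over large alphabets can be decoded in linear time. A second question concerns
space. Our algorithm uses $O(n)$ words, and we do not know whether the same running
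time is possible with $O(n\log(|\Sigma|+|\Pi|))$ bits.

\end{document}
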